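\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E_\alpha}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\ka}{\kappa_\alpha}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Condensers with touching plates: arbitrary order]{Weak Riesz energy of arbitrary order and condensers with touching plates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31C15; Secondary 46E35}
\keywords{Weak Riesz energy, condensers with touching plates, external fields, constraints, smooth truncation}

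\begin{abstract}
For $0<\alpha\le2$, Fuglede and Zorii solved a minimum weak $\alpha$-Riesz energy problem, with an external field and a constraint $\sigma$, for a condenser $(A_1,A_2)$ in $\R^n$ whose plates may touch. They assumed that $A_2$ is not $\alpha$-thin at infinity, and that either $A_1$ has finite Green capacity or $\sigma$ is bounded. We extend their theorem to every order $0<\alpha<n$ and to the class of all normalized measures of finite weak energy on the condenser. In fact we determine all condensers and constraints for which the problem is solvable for every admissible field. We also prove that the two alternative hypotheses of Fuglede and Zorii may be imposed on complementary parts of $A_1$ if and only if $\alpha<3$. Along the way we answer two questions about weak energy: measures of finite standard energy are dense among those on a condenser, and finite Deny--Schwartz energy implies finite weak energy. Balayage, which is unavailable for $\alpha>2$, is replaced by smooth truncation of potentials.
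\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $\alpha\in(0,n)$. We write $\ka\nu$ for the potential of a Radon measure $\nu$ on $\R^n$ with respect to the Riesz kernel $\ka(x,y)=|x-y|^{\alpha-n}$. The space $\E$ of measures of finite \emph{standard energy} is defined by the condition $\int\ka|\nu|\,d|\nu|<\infty$. By the Riesz composition formula, some positive multiple $k$ of $|x|^{\alpha/2-n}$ satisfies $k*k=|x|^{\alpha-n}$. The \emph{weak energy} of $\nu$, introduced by Fuglede and Zorii \cite{FZ19}, is
\[\|\nu\|^2:=\int(k*\nu)^2\,dm,\]
where $m$ is Lebesgue measure. On $\E$ it equals $\int\ka\nu\,d\nu$, but it can be finite while $\nu^+$ and $\nu^-$ both have infinite energy.

A \emph{generalized condenser} is a pair $\mathbf A=(A_1,A_2)$, where $A_2$ is the complement of an open set $D\subset\R^n$ and $A_1$ is relatively closed in $D$. Thus the closure of $A_1$ may meet $A_2$. One places a unit positive charge $\nu^+$ on $A_1$, possibly subject to a constraint $\nu^+\le\sigma$, and a unit negative charge on $A_2$. The problem is to minimize $\|\nu\|^2+2\int f\,d\nu$, where $f$ is an external field. Weak energy cannot be avoided here, since a minimizer need not belong to $\E$ \cite[Example~10.1]{FZ}.

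The main existence theorem of Fuglede and Zorii \cite[Theorem~6.1]{FZ} concerns $n\ge3$, $\alpha\le2$, a connected $D$, and a plate $A_2$ that is not $\alpha$-thin at infinity. It provides a minimizer whenever
\begin{equation}\label{FZ}
c_g(A_1)<\infty\quad\text{or}\quad\sigma(A_1)<\infty,
\end{equation}
$c_g$ being the capacity for the $\alpha$-Green kernel $g$ of $D$. If the plates touch, the minimum is taken only over measures $\mu-\mu'$, where $\mu$ has finite Green energy and $\mu'$ is its balayage onto $A_2$. Zorii \cite{Z20} later treated measures that can be approximated by measures of finite standard energy on the condenser. In \cite{Z25} she obtained solvability criteria for the unconstrained Green problem with certain attractive fields. These works also require $\alpha\le2$, because they rest on balayage, the maximum principle, and the perfectness of $g$. For closed plates and standard energy there are results for all $\alpha\in(0,n)$; see \cite{Z95} for disjoint plates, and \cite{DFHSZ} for constrained plates that meet in a set of capacity zero.

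In this paper $\alpha\in(0,n)$ is arbitrary, all normalized measures of finite weak energy on $\mathbf A$ that obey the constraint are admitted, and nothing is assumed at infinity. We define a capacity $c^\sigma_\alpha(A_1;D)$, which reduces to $c_g(A_1)$ when $\alpha\le2$ and there is no constraint, and which is finite under either condition in \eqref{FZ}. Our main result, Theorem~\ref{main}, says that the problem is solvable for every admissible field if and only if $c_\alpha^\sigma(A_1;D)<\infty$ and one of three conditions on $A_2$ holds. The first is that $A_2$ is not $\alpha$-thin at infinity, and the second is that $A_2$ has finite capacity. For connected $D$ the third gives nothing new when $\alpha\le2$, but it does for every $\alpha>2$ (Example~\ref{ex-c}). If $A_2$ is not $\alpha$-thin at infinity, the criterion is simply that the infimum of the unweighted standard energy be positive (Corollary~\ref{cor}).

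It is natural to combine the two hypotheses in \eqref{FZ}, by assuming that one part of $A_1$ has finite capacity relative to $D$ and the rest has finite $\sigma$-measure. Theorem~\ref{three} shows that for $\alpha<3$ this is equivalent to $c^\sigma_\alpha(A_1;D)<\infty$, whereas for every $\alpha\in[3,n)$ it does not ensure solvability.

Theorem~\ref{dense} shows that the measures of finite standard energy are dense in the admissible class, which was left open in \cite[Section~3]{Z20}. Theorem~\ref{DS} answers the question on Deny--Schwartz energy raised in \cite[Section~7]{FZ19} and repeated in \cite[Section~1]{FZ}.

\begin{rem}
Our method comes from the theory of Sobolev spaces. Smooth truncation of potentials goes back to Maz'ya and Adams (see \cite[Chapter~3]{AH}), and its use as a multiplier to Hedberg \cite{H}. Lemma~\ref{trunc} is a version of this device for homogeneous spaces of fractional order, proved by Meyer's telescoping argument \cite{M}. Lemma~\ref{pair} is the corresponding version of theorems of Grun-Rehomme \cite{GR} and of Brezis and Browder \cite{BB}; for related fractional results see \cite{G}. The positive part of Theorem~\ref{three} relies on a theorem of Bourdaud and Meyer \cite{BM}.
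\end{rem}

\section{Preliminaries}

All sets and functions below are Borel, and $C$ denotes positive constants that may change from line to line. Put $s:=\alpha/2$. Let $\E^+(Q)$ be the cone of positive measures in $\E$ carried by $Q$. The \emph{capacity} $c_\alpha(Q)$ is the reciprocal of the infimum of $\|\tau\|^2$ over the probability measures $\tau\in\E^+(Q)$. Sets of capacity zero are called \emph{polar}, and `n.e.' means outside a polar set. A measure $\nu$ is \emph{absolutely continuous} if $|\nu|$ vanishes on polar sets.

The following classical facts hold for every $\alpha\in(0,n)$.

\begin{itemize}
\item[(P1)] $c_\alpha(Q)=\inf\{\|F\|_2^2:\ F\ge0,\ k*F\ge1\text{ on }Q\}$. A set $Q$ is polar if and only if $k*F=\infty$ on $Q$ for some $0\le F\in L^2$. A nonpolar set contains a nonpolar compact set. See \cite[Sections~2.3, 2.5]{AH}.
\item[(P2)] If $\tau\ge0$ and $\ka\tau\le1$ on the support of $\tau$, then $\ka\tau\le2^{n-\alpha}$ on $\R^n$ \cite[Theorem~1.5]{L}.
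\item[(P3)] If $c_\alpha(Q)<\infty$, there is $\gamma_Q\in\E^+(\overline Q)$, with mass and energy equal to $c_\alpha(Q)$, such that $\ka\gamma_Q\ge1$ n.e.\ on $Q$ and $\ka\gamma_Q\le1$ on the support of $\gamma_Q$ \cite[Theorem~4.1]{F}.
\item[(P4)] For closed $Q$ the cone $\E^+(Q)$ is complete in the energy norm \cite{D,F}.
\item[(P5)] The potential of a bounded measure is finite n.e.\ \cite[Chapter~III]{L}. Hence, if a bounded absolutely continuous $\mu\ge0$ is carried by $Q$, there are increasing compact sets $K_j\subset Q\cap\{\ka\mu\le j\}$ with $\mu(K_j)\to\mu(Q)$; and $\mu|_{K_j}\in\E$.
\end{itemize}

For closed $Q$ write $Q^j:=Q\cap\{2^j\le|x|\le2^{j+1}\}$. Following Kurokawa and Mizuta \cite{KM}, we call $Q$ \emph{$\alpha$-thin at infinity} if
\begin{equation}\label{thin}
\sum_{j\ge0}2^{j(\alpha-n)}c_\alpha(Q^j)<\infty.
\end{equation}
For $\alpha\le2$ this is the notion used in \cite{FZ}. Every set of finite capacity satisfies \eqref{thin}. The \emph{reduced kernel} $\breve Q$ consists of the points all of whose neighborhoods meet $Q$ in a nonpolar set. It is closed, and $Q\setminus\breve Q$ is polar. A lower semicontinuous (l.s.c.) function which is ${}\le c$ n.e.\ on $Q$ is ${}\le c$ everywhere on $\breve Q$.

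Let $H$ be the Hilbert space of the functions $u=k*F$, $F\in L^2$, with $\|u\|_H:=\|F\|_2$. This is the homogeneous Sobolev space of order $s$. Each $u$ is defined off the polar set $\{k*|F|=\infty\}$, and we identify functions that agree n.e. The space $C_0^\infty$ of smooth compactly supported functions is dense in $H$. By (P1), a sequence converging in $H$ has a subsequence converging n.e.\ to the same limit.

Let $\rho_\varepsilon\ge0$ be a standard mollifier. Then $k*\rho_\varepsilon\in L^2$ and $k*\rho_\varepsilon\le Ck$. Therefore
\begin{equation}\label{moll}
\rho_\varepsilon*u\to u\quad\text{in $H$ and at every point where }k*|F|<\infty.
\end{equation}
A function $w$ in the Sobolev space $W^{s,2}$ equals some $k*F$ almost everywhere. If $w$ is continuous, then by \eqref{moll} the equality holds n.e. Thus $w\in H$, and
\begin{equation}\label{fourier}
\|w\|_H^2=C\int|\xi|^{2s}|\hat w(\xi)|^2\,d\xi.
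\end{equation}

Suppose that $\|\nu\|<\infty$ and that $\ka|\nu|$ is finite n.e. The latter holds if $\nu$ is bounded or belongs to $\E$. By Fubini's theorem, $\ka\nu=k*(k*\nu)\in H$ and $\|\ka\nu\|_H=\|\nu\|$. For $u=k*F\in H$ we put
\[\langle u,\nu\rangle:=\langle u,\ka\nu\rangle_H=\int F\cdot(k*\nu)\,dm.\]
Again by Fubini's theorem,
\begin{equation}\label{fubini}
\langle u,\nu\rangle=\int u\,d\nu
\end{equation}
whenever $k*|F|$ is $|\nu|$-integrable. In particular, \eqref{fubini} holds for all $u\in H$ and $\nu\in\E$.

\section{Auxiliary results}

Fix a nondecreasing $h\in C^\infty(\R)$ with $h=0$ on $(-\infty,1]$ and $h=1$ on $[2,\infty)$, and put $h(\infty):=1$.

\begin{lem}\label{trunc}
Let $u=k*F_0$ and $U=k*F$, where $|F_0|\le F\in L^2$. For $t>0$ put $\chi_t:=h(U/t)$. Then $\chi_t$ and $u\chi_t$ belong to $H$, and both tend to $0$ in $H$ as $t\to\infty$.
\end{lem}

\begin{proof}
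Choose a strictly positive $k_0\in C^\infty(\R^n)$ with $k_0=k$ for $|x|\ge1$ and $\int(k-k_0)\,dm=0$. (Lower $k$ near the origin to a smooth positive function, and then add a bump.) For $j\in\mathbb Z$ put $k_j(x):=2^{j(n-s)}k_0(2^jx)$. Then $k_j=k$ for $|x|\ge2^{-j}$, and
\begin{equation}\label{kj}
k_j\le Ck,\qquad|\partial^\beta k_j|\le C_\beta2^{j|\beta|}k_j,\qquad\|k_j\|_2=C2^{j(n/2-s)}.
\end{equation}
Moreover,
\begin{equation}\label{psi}
k_{j+1}-k_j=2^{j(n-s)}\psi(2^j\,\cdot),\quad\text{where }\psi\in C_0^\infty\text{ and }\int\psi\,dm=0.
\end{equation}

The smooth maps $\mathbf u_j:=(k_j*F_0,k_j*F)$ take values in the convex cone $\Lambda:=\{(y,z)\in\R^2:|y|\le z\}$. As $j\to\infty$ they converge to $(u,U)$ wherever $U<\infty$. Fix an integer $N>s$ and write
\[\mathbf d_j:=\mathbf u_{j+1}-\mathbf u_j,\qquad a_j:=\sum_{|\beta|\le N}2^{j(s-|\beta|)}\|\partial^\beta\mathbf d_j\|_2.\]
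Each $\widehat{\partial^\beta\psi}$ is a Schwartz function vanishing at $0$, so $\sum_j|\widehat{\partial^\beta\psi}(2^{-j}\xi)|^2$ is bounded. By Plancherel's theorem, $\sum_ja_j^2\le C\|F\|_2^2$.

Let $\Phi_t(y,z)$ be either $y\,h(z/t)$ or $t\,h(z/t)$. This function vanishes for $z\le t$ and is affine for $z\ge2t$. Hence $|\nabla^p\Phi_t(y,z)|\le C_pz^{1-p}$ on $\Lambda\setminus\{0\}$ for $p\ge1$, with $C_p$ independent of $t$. We have
\[w_j:=\Phi_t(\mathbf u_{j+1})-\Phi_t(\mathbf u_j)=\mathbf q_j\cdot\mathbf d_j,\qquad\mathbf q_j:=\int_0^1\nabla\Phi_t(\mathbf u_j+r\mathbf d_j)\,dr.\]
The map $\mathbf v=(1-r)\mathbf u_j+r\mathbf u_{j+1}$ takes values in $\Lambda$. If $V$ is its second component, then $|\partial^\beta\mathbf v|\le C2^{j|\beta|}V$ by \eqref{kj}. In the chain rule for $\partial^\beta[\nabla\Phi_t(\mathbf v)]$, each term is the product of $p$ derivatives of $\mathbf v$ and a derivative of $\Phi_t$ of order $p+1$. The powers of $V$ therefore cancel, and $|\partial^\beta\mathbf q_j|\le C2^{j|\beta|}$. Leibniz' rule now gives $\|\partial^\beta w_j\|_2\le C2^{j(|\beta|-s)}a_j$ for $|\beta|\le N$, that is,
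\[4^{js}\int(1+2^{-j}|\xi|)^{2N}|\hat w_j|^2\,d\xi\le Ca_j^2.\]
For a finite $J\subset\mathbb Z$, the Cauchy--Schwarz inequality yields
\[|\xi|^{2s}\Bigl|\sum_{j\in J}\hat w_j\Bigr|^2\le\sum_{j\in\mathbb Z}\frac{(2^{-j}|\xi|)^{2s}}{(1+2^{-j}|\xi|)^{2N}}\ \sum_{j\in J}4^{js}(1+2^{-j}|\xi|)^{2N}|\hat w_j|^2.\]
The first sum on the right is bounded because $0<s<N$. By \eqref{fourier},
\begin{equation}\label{orth}
\Bigl\|\sum_{j\in J}w_j\Bigr\|_H^2\le C\sum_{j\in J}a_j^2,
\end{equation}
with $C$ independent of $t$ and $J$.

By \eqref{kj}, $k_j*F\le C2^{j(n/2-s)}\|F\|_2$. As $s<n/2$, we can choose integers $j(t)$, tending to $\infty$ with $t$, such that $\Phi_t(\mathbf u_{j(t)})=0$. Then $\Phi_t(\mathbf u_l)=\sum_{j(t)\le j<l}w_j$. As $l\to\infty$, this converges in $H$ by \eqref{orth}, and it converges n.e.\ to $\Phi_t(u,U)$. Thus $\Phi_t(u,U)\in H$ and
\[\|\Phi_t(u,U)\|_H^2\le C\sum_{j\ge j(t)}a_j^2\to0\quad\text{as }t\to\infty.\]
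The two choices of $\Phi_t$ give $u\chi_t$ and $t\chi_t$.
\end{proof}

\begin{lem}\label{control}
Let $u_i=k*F_i\in H$, $i=0,1$, and let $Z$ be polar. There is $F\in L^2$ with $F\ge|F_0|+|F_1|$ such that $U:=k*F$ is infinite on $Z$ and the sets $\{U\le t,\ u_i\ge\varepsilon\}$ are compact for all $t,\varepsilon>0$.
\end{lem}

\begin{proof}
Choose $0\le F_Z\in L^2$ with $k*F_Z=\infty$ on $Z$, and $\varphi_{ij}\in C_0^\infty$ with $\|F_i-\varphi_{ij}\|_2\le4^{-j}$. Put
\[F:=F_Z+\sum_{i=0,1}\Bigl(|F_i|+\sum_{j\ge1}2^j|F_i-\varphi_{ij}|\Bigr).\]
The set $\{U\le t\}$ is closed, and on it $|u_i-k*\varphi_{ij}|\le2^{-j}t$. Hence the restriction of $u_i$ to this set is continuous and tends to $0$ at infinity.
\end{proof}

\begin{lem}\label{pair}
Let $\nu$ be a bounded measure of finite weak energy, and write $\nu=e|\nu|$ with $e=\pm1$.
\begin{itemize}
\item[\rm(i)] The measure $\nu$ is absolutely continuous.
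\item[\rm(ii)] If $u\in H$ and one of $(eu)^+$, $(eu)^-$ is $|\nu|$-integrable, then $u$ is $|\nu|$-integrable and \eqref{fubini} holds.
\end{itemize}
\end{lem}

\begin{proof}
For $v=k*F\in H$ the function $k*\rho_\varepsilon*|F|$ is bounded, so \eqref{fubini} holds for $\rho_\varepsilon*v$. By dominated convergence, it holds for every bounded $v\in H$ such that $\rho_\varepsilon*v\to v$ $|\nu|$-a.e.

(i) Let $U=k*F$ with $0\le F\in L^2$. We claim that $\rho_\varepsilon*\chi_t\to\chi_t$ everywhere. If $U(x)=\infty$, then $\chi_t=1$ near $x$, because $U$ is l.s.c. If $U(x)<\infty$, then \eqref{moll} and lower semicontinuity give
\[\int|U(y)-U(x)|\rho_\varepsilon(x-y)\,dy\to0,\]
which suffices since $h$ is Lipschitz. Hence, by Lemma~\ref{trunc},
\[\nu(\{U=\infty\})=\lim_{t\to\infty}\int\chi_t\,d\nu=\lim_{t\to\infty}\langle\chi_t,\nu\rangle=0.\]
Let $K$ be compact and polar, and let $K_\delta$ be its closed $\delta$-neighborhood. Choose $F$ with $U=\infty$ on $K$, and replace $F$ by $F1_{K_\delta}$. Since $k$ is square integrable away from the origin, we then have $K\subset\{U=\infty\}\subset K_\delta$. Thus $|\nu(K)|\le|\nu|(K_\delta\setminus K)\to0$ as $\delta\to0$. So $\nu$ vanishes on compact polar sets, and (i) follows by the Hahn decomposition and inner regularity.

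(ii) Let $u=k*F_0$ and $U=k*|F_0|$. The function $u(1-\chi_t)\in H$ is bounded by $2t$. By (i), \eqref{moll} and Lemma~\ref{trunc},
\[\int eu(1-\chi_t)\,d|\nu|=\langle u(1-\chi_t),\nu\rangle\to\langle u,\nu\rangle.\]
Since $1-\chi_t\uparrow1$ $|\nu|$-a.e., it remains to apply monotone convergence to $(eu)^+$ and to $(eu)^-$.
\end{proof}

Taking $u\in C_0^\infty$ in (ii) shows in particular that $\|\nu\|=0$ only for $\nu=0$.

\section{Statement of the problem}

\subsection{Permanent assumptions}
Let $\mathbf A=(A_1,A_2)$ be a generalized condenser with nonpolar plates. The open set $D=\R^n\setminus A_2$ need not be connected.

A \emph{constraint} $\sigma$ is either a positive Radon measure on $D$ carried by $A_1$, or the symbol $\infty$. By Lemma~\ref{pair}(i), the part of $\sigma$ that is carried by a polar set has no effect on the problem. We discard it, and assume that $\sigma$ is absolutely continuous and $\sigma(A_1)>1$.\footnote{If the remaining mass is exactly $1$, then $\nu^+=\sigma$ is prescribed. The existence proof in Section~\ref{sec-proof} applies in that case as well, with the separating function $u=0$.} We regard $\sigma=\infty$ as the measure for which $\sigma(Q)=0$ if $Q\cap A_1$ is polar, and $\sigma(Q)=\infty$ otherwise. Then $\mu\le\infty$ just means that $\mu$ is absolutely continuous and carried by $A_1$.

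Let $\M$ be the convex set of probability measures $\mu\le\sigma$ that belong to $\E$ and have compact support in $D$. For both kinds of constraints, (P1) and (P5) give the following.
\begin{itemize}
\item[(M1)] Every set $Q$ with $\sigma(Q)>1$ carries a measure from $\M$.
\item[(M2)] For each probability measure $\mu\le\sigma$ there is a nonzero positive $\tau\in\E$, compactly supported in $D$, with $\mu+\tau\le\sigma$. Hence $\mu$ is a limit in total variation of measures $\mu|_{K_j}+t_j\tau\in\M$.
\end{itemize}

Let $\K$ consist of all bounded measures $\nu$ of finite weak energy such that $\nu^+$ is a probability measure ${}\le\sigma$ and $\nu^-$ is carried by $A_2$. Put
\[\K_{\le1}:=\{\nu\in\K:\nu^-(A_2)\le1\},\qquad\K_1:=\{\nu\in\K:\nu^-(A_2)=1\}.\]
These classes are convex and nonempty. In the notation of \cite{FZ}, $\K_1$ is the whole class $\dot{\mathcal E}^\sigma_\alpha(\mathbf A,\mathbf1)$.

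An \emph{admissible field} is a sum $f=f_1+f_2$, where
\begin{itemize}
\item[I.] $f_1:\R^n\to[0,\infty]$ is l.s.c.\ and $f_1=0$ n.e.\ on $A_2$,
\item[II.] $f_2\in H$ and $f_2\ge0$ n.e.\ on $A_2$,
\end{itemize}
and where the functional
\[\dot G_f(\nu):=\|\nu\|^2+2\int f_1\,d\nu^++2\langle f_2,\nu\rangle\]
is not identically infinite on $\K_1$. By Lemma~\ref{pair}, the last term equals $2\int f_2\,d\nu$ whenever this integral exists. Case~I of \cite{FZ} is the case $f_2=0$. In Case~II of \cite{FZ} the field is the potential of a measure of finite weak energy and vanishes n.e.\ on $A_2$, so it is admissible with $f_1=0$.

\begin{problem}\label{P}
Does $\dot G_f$ attain its infimum over $\K_1$?
\end{problem}

The infimum is finite, since $\dot G_f(\nu)\ge\|\nu\|^2-2\|f_2\|_H\|\nu\|$. For $\nu,\tilde\nu\in\K_1$ the parallelogram identity gives
\[\|\nu-\tilde\nu\|^2\le2\dot G_f(\nu)+2\dot G_f(\tilde\nu)-4\inf_{\K_1}\dot G_f.\]
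So a solution is unique, and if it exists, every minimizing sequence converges to it in norm.

\begin{defn}
The \emph{constrained capacity} of $A_1$ relative to $D$ is
\[c^\sigma_\alpha(A_1;D):=\Bigl[\inf_{\nu\in\K}\|\nu\|^2\Bigr]^{-1}.\]
For $B\subset D$ we define $c_\alpha(B;D)$ by the same formula, with $B$ in place of $A_1$ and $\sigma=\infty$. It is $0$ if $B$ is polar.
\end{defn}

Clearly $c_\alpha^\sigma(A_1;D)\le c_\alpha(A_1;D)$. In the setting of \cite{FZ} we have $c_\alpha(B;D)=c_g(B)$; see Theorem~\ref{green}.

\subsection{Approximation by measures of finite standard energy}

\begin{thm}\label{dense}
Every $\nu\in\K_1$ is the limit, both in the weak energy norm and in total variation, of a sequence in $\K_1\cap\E$.
\end{thm}

\begin{proof}
Consider the pairs $\bigl(\ka(\varphi\nu),\int\varphi\,d|\nu|\bigr)$ with $0\le\varphi\le1$ and $\varphi\nu\in\E$. They form a convex subset of $H\times\R$, and we claim that its closure contains $(\ka\nu,2)$. Otherwise there are $u\in H$ and $b\in\R$ with
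\[\sup_\varphi\int(eu+b)\varphi\,d|\nu|<\langle u,\nu\rangle+2b,\]
where $\nu=e|\nu|$. Take for $\varphi$ the indicator of $\{eu+b>0,\ \ka|\nu|\le j\}$ and let $j\to\infty$. By Lemma~\ref{pair}(i) we get
\[\int(eu+b)^+\,d|\nu|<\langle u,\nu\rangle+2b.\]
Lemma~\ref{pair}(ii) now applies and shows that the right-hand side equals $\int(eu+b)\,d|\nu|$, which is absurd.

Thus $\varphi_j\nu\to\nu$ in both norms for suitable $\varphi_j$. Choose $\tau$ for $\nu^+$ by (M2), and a nonzero bounded $\theta\in\E^+(A_2)$. For suitable nonnegative $t_j,t_j'\to0$ and all large $j$, the measures $\varphi_j\nu+t_j\tau-t_j'\theta$ belong to $\K_1\cap\E$.
\end{proof}

\section{On the existence of minimizers}

Let $\Gamma$ be the set of positive Radon measures $\gamma$ carried by $\breve A_2$ such that $\ka\gamma\le1$ on $\breve A_2$.

\begin{thm}\label{main}
Let $0<\alpha<n$. Problem~{\rm\ref{P}} is {\rm(}uniquely\/{\rm)} solvable for every admissible field if and only if
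\begin{equation}\label{C}
c^\sigma_\alpha(A_1;D)<\infty
\end{equation}
and at least one of the following conditions holds:
\begin{itemize}
\item[\rm(a)] $A_2$ is not $\alpha$-thin at infinity;
\item[\rm(b)] $c_\alpha(A_2)<\infty$;
\item[\rm(c)] there is $\gamma\in\Gamma$ such that $\int\ka\gamma\,d\mu\ge1$ for every probability measure $\mu\le\sigma$.
\end{itemize}
Condition \eqref{C} holds, in particular, if $c_\alpha(A_1;D)<\infty$ or $\sigma(A_1)<\infty$.
\end{thm}

For $\sigma=\infty$, the inequality in (c) means that $\ka\gamma\ge1$ n.e.\ on $A_1$.

\begin{cor}\label{cor}
If $A_2$ is not $\alpha$-thin at infinity, the following are equivalent:
\begin{itemize}
\item[\rm(i)] Problem~{\rm\ref{P}} is solvable for every admissible field;
\item[\rm(ii)] it is solvable for some $f=f_2\in H$ with $f\ge0$ n.e.\ on $A_1$ and $f=0$ n.e.\ on $A_2$ {\rm(}for instance $f=0${\rm)};
\item[\rm(iii)] the infimum of the standard energy over $\K_1\cap\E$ is positive;
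\item[\rm(iv)] $c^\sigma_\alpha(A_1;D)<\infty$.
\end{itemize}
\end{cor}

The proofs occupy the rest of this section.

\subsection{Separating functions}
We call $u\in H$ a \emph{separating function} if
\begin{equation}\label{sep}
u\le0\text{ n.e.\ on }A_2\quad\text{and}\quad\int(1-u)^+\,d\sigma<\infty.
\end{equation}
For $\sigma=\infty$ the second condition says that $u\ge1$ n.e.\ on $A_1$. For bounded $\sigma$ one can take $u=0$. The next two lemmas do not use that $A_1$ is relatively closed in $D$.

\begin{lem}\label{tight}
Assume that a separating function exists, and let $M,\varepsilon>0$. There is a compact $K\subset D$ such that $\nu^+(D\setminus K)<\varepsilon$ for all $\nu\in\K$ with $\|\nu\|\le M$. If $c_\alpha(A_2)<\infty$, there is also a compact $K'$ such that $\nu^-(A_2\setminus K')<\varepsilon$ for all these $\nu$.
\end{lem}

\begin{proof}
Let $u$ be a separating function. If $c_\alpha(A_2)<\infty$, choose by (P1) a function $v\in H$ with $v\ge1$ on $A_2$; otherwise put $v=0$. Apply Lemma~\ref{control} to $u$, $v$ and $Z=A_2\cap\{u>0\}$, and form $\chi_t$ with the resulting $U$.

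We have $u\chi_t\le0$ n.e.\ on $A_2$ and $u\chi_t\ge\chi_t-(1-u)^+\chi_t$ n.e.\ on $A_1$. Hence Lemma~\ref{pair}(ii) applies to $u\chi_t$ and $\nu$, and it gives
\begin{equation}\label{key}
\int\chi_t\,d\nu^+\le M\|u\chi_t\|_H+\int(1-u)^+\chi_t\,d\sigma=:\eta(t).
\end{equation}
By Lemma~\ref{trunc} and dominated convergence, $\eta(t)\to0$ as $t\to\infty$.

The set $K_t:=\{U\le2t,\ u\ge1/2\}$ is compact, and it misses $A_2$ because $U=\infty$ on $Z$. The set $E:=A_1\cap\{u<1/2\}$ has finite $\sigma$-measure, so it contains a compact $L$ with $\sigma(E\setminus L)<\varepsilon/2$. Since $\chi_t=1$ on $\{U>2t\}$,
\[\nu^+\bigl(D\setminus(K_t\cup L)\bigr)\le\eta(t)+\varepsilon/2.\]
This proves the first assertion.

If $c_\alpha(A_2)<\infty$, then $K'_t:=A_2\cap\{U\le2t\}$ is a closed subset of the compact set $\{U\le2t,\ v\ge1\}$. By Lemma~\ref{pair}(ii) and \eqref{key},
\[\nu^-(A_2\setminus K_t')\le\int\chi_t\,d\nu^-=\int\chi_t\,d\nu^+-\langle\chi_t,\nu\rangle\le\eta(t)+M\|\chi_t\|_H,\]
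which tends to $0$.
\end{proof}

\begin{lem}\label{dual}
The following are equivalent:
\begin{itemize}
\item[\rm(i)] $c^\sigma_\alpha(A_1;D)<\infty$;
\item[\rm(ii)] $\inf_{\nu\in\K_1}\|\nu\|>0$ and $\inf_{\mu\in\M}\|\mu\|>0$;
\item[\rm(iii)] a separating function exists.
\end{itemize}
\end{lem}

\begin{proof}
Since $\K_1\cup\M\subset\K$, (i) implies (ii).

Assume (iii). Take $K$ from Lemma~\ref{tight} with $M=1$ and $\varepsilon=1/2$, and take $\varphi\in C_0^\infty(D)$ with $\varphi\ge1_K$. If $\nu\in\K$ and $\|\nu\|\le1$, then $1/2\le\int\varphi\,d\nu\le\|\varphi\|_H\|\nu\|$. This gives (i).

Assume (ii). In proving (iii) we may suppose that $\sigma(A_1)=\infty$. We first show that for $v\in H+\R$,
\begin{equation}\label{claim}
\int v\,d\mu\ge1\text{ for all }\mu\in\M\quad\Longrightarrow\quad\int(1-v)^+\,d\sigma<\infty.
\end{equation}
Put $E:=A_1\cap\{v<1\}$. By (M1), $\sigma(E)\le1$, and hence $A_1\setminus E$ carries some $\mu_0\in\M$. If $K\subset E$ is compact and $\sigma|_K\in\E$, then $\sigma|_K+(1-\sigma(K))\mu_0\in\M$. Therefore
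\[\int_K(1-v)\,d\sigma\le\int(v-1)\,d\mu_0<\infty,\]
and \eqref{claim} follows by (P5).

By (ii) and the separation theorem, there are $u_i=k*F_i\in H$, $i=0,1$, with $\langle u_0,\cdot\rangle\ge1$ on $\K_1$ and $\langle u_1,\cdot\rangle\ge1$ on $\M$. Let $a$ be the supremum of $\int u_0\,d\theta$ over the probability measures $\theta\in\E^+(A_2)$. Since $\mu-\theta\in\K_1$ for $\mu\in\M$, the number $a$ is finite and $\int(u_0-a)\,d\mu\ge1$ for all $\mu\in\M$. Also, $u_0\le a$ n.e.\ on $A_2$. By \eqref{claim}, both $(1-u_0+a)^+$ and $(1-u_1)^+$ are $\sigma$-integrable. Put
\[U:=k*(|F_0|+4|F_1|),\qquad u:=(u_0-a)h(U).\]
Then $u\in H$ by Lemma~\ref{trunc}, and $u\le0$ n.e.\ on $A_2$. On $\{U\ge2\}$ we have $u=u_0-a$. On $\{U<2\}$ we have $|u|\le2+|a|$, and this set has finite $\sigma$-measure because $u_1<1/2$ there. Hence $u$ satisfies \eqref{sep}.
\end{proof}

\subsection{Loss of negative charge at infinity}

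\begin{lem}\label{mass}
At least one of the conditions {\rm(a)} and {\rm(c)} holds if and only if
\begin{equation}\label{PM}
\nu\in\K,\ \ \ka\nu\le0\text{ n.e.\ on }A_2\quad\Longrightarrow\quad\nu^-(A_2)\ge1.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: {\rm(a)} implies \eqref{PM}.} The argument is of the kind used in \cite{KM}. Suppose that $\nu$ violates \eqref{PM}, and put $R_j:=\{2^{j-1}<|y|<2^{j+2}\}$. For $x\in A_2^j$ and $y\notin R_j$ we have $|x-y|\ge|x|/2$. Also, $|x|^{n-\alpha}\ka(x,y)\to1$ as $x\to\infty$ for fixed $y$. Since $\nu^+(A_1)>\nu^-(A_2)$, Fatou's lemma and dominated convergence provide $\delta>0$ such that, for all large $j$,
\[\ka\nu^+-\ka(\nu^-|_{\R^n\setminus R_j})\ge\delta2^{j(\alpha-n)}\quad\text{on }A_2^j.\]
Hence $\ka(\nu^-|_{R_j})\ge\delta2^{j(\alpha-n)}$ n.e.\ on $A_2^j$. Integrating against $\gamma_{A_2^j}$ and using (P2) and (P3), we obtain
\[\delta2^{j(\alpha-n)}c_\alpha(A_2^j)\le2^{n-\alpha}\nu^-(R_j).\]
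The right-hand side is summable, so $A_2$ is $\alpha$-thin at infinity.

\emph{Step 2: {\rm(c)} implies \eqref{PM}.} For $\gamma\in\Gamma$ and compact $Q$ we have $\|\gamma|_Q\|^2\le\gamma(Q)$, whence
\begin{equation}\label{gcap}
\gamma(Q)\le c_\alpha(Q).
\end{equation}
In particular $\gamma$ is absolutely continuous. By Lemma~\ref{pair}(i), $\nu^-$ is carried by $\breve A_2$. For $\gamma$ as in (c) and $\nu$ as in the premise of \eqref{PM}, it follows that
\[1\le\int\ka\nu^+\,d\gamma\le\int\ka\nu^-\,d\gamma=\int\ka\gamma\,d\nu^-\le\nu^-(A_2).\]

From now on assume that (a) and (c) both fail. We construct a measure violating \eqref{PM}.

\emph{Step 3: the positive part.} By \eqref{gcap} and the lower semicontinuity of the kernel, the convex set $\Gamma$ is vaguely compact; it is also metrizable. For $x\in D$ the map $\gamma\mapsto\ka\gamma(x)$ is continuous on $\Gamma$. Indeed, $\ka(x,\cdot)$ is continuous on $A_2$, and by \eqref{thin} and \eqref{gcap} its integral over $\{|y|>R\}$ tends to $0$ as $R\to\infty$, uniformly in $\gamma\in\Gamma$. By (P2) and dominated convergence, $\gamma\mapsto\int\ka\gamma\,d\mu$ is then continuous for every $\mu\in\M$.

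As (c) fails, (M2) and (P2) show that $\inf_{\mu\in\M}\int\ka\gamma\,d\mu<1$ for each $\gamma\in\Gamma$. This infimum is upper semicontinuous in $\gamma$, so its maximum over $\Gamma$ is less than $1$. The integral is affine in each of $\gamma$ and $\mu$, so the minimax theorem \cite{Fan} allows us to interchange the maximum and the infimum. We obtain $\mu\in\M$ and $q\in(0,1)$ with
\begin{equation}\label{q}
\int\ka\gamma\,d\mu\le q\quad\text{for all }\gamma\in\Gamma.
\end{equation}

\emph{Step 4: an approximate negative part.} Let $\Theta$ be the convex set of those $v\in H$ for which $v\le\ka\theta$ n.e.\ on $A_2$ with some $\theta\in\E^+(A_2)$ of mass ${}\le q$. We claim that $\ka\mu$ lies in the closure of $\Theta$. Otherwise there is $\ell\in H$ with
\[0\le M:=\sup_{v\in\Theta}\langle v,\ell\rangle_H<\langle\ka\mu,\ell\rangle_H.\]
The set $\Theta$ contains the cone $\{v\in H:v\le0\text{ n.e.\ on }A_2\}$, so $\langle\cdot,\ell\rangle_H\le0$ on that cone. It is the polar cone of $\{\ka\tau:\tau\in\E^+(A_2)\}$, which is convex, and closed by (P4). By the bipolar theorem, $\ell=\ka\gamma$ for some $\gamma\in\E^+(A_2)$. Testing with $v=\ka\theta$ gives $\ka\gamma\le M/q$ n.e.\ on $A_2$. Thus $q\gamma/M'\in\Gamma$ for every $M'>M$, and \eqref{q} yields $\langle\ka\mu,\ell\rangle_H\le M$. This contradiction proves the claim.

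\emph{Step 5: removal of the error.} Fix $\varepsilon\in(0,1)$ with $q/(1-\varepsilon)+2\varepsilon<1$. Since $\mu$ has compact support in $D$, there is $b>0$ with $\ka\mu\le b(1+|x|)^{\alpha-n}$ on $A_2$. By \eqref{thin} we can fix $J$ so that
\[\theta_\infty:=b\sum_{j\ge J}2^{j(\alpha-n)}\gamma_{A_2^j}\]
has mass less than $\varepsilon$. Its potential is bounded by (P2), so $\theta_\infty\in\E^+(A_2)$. Moreover, $\ka\theta_\infty\ge\ka\mu$ n.e.\ on $A_2\cap\{|x|\ge2^J\}$.

By Step 4, $\ka\mu\le\ka\theta+v$ n.e.\ on $A_2$, where $\theta\in\E^+(A_2)$ has mass ${}\le q$ and $\|v\|_H$ is as small as we please. Put
\[E:=A_2\cap\{|x|\le2^J,\ v>\varepsilon\ka\mu\}.\]
On $\{|x|\le2^J\}$ the function $\ka\mu$ is bounded away from $0$, so (P1) gives $c_\alpha(E)\le C\|v\|_H^2$ with $C$ independent of $v$. We may thus assume that $b\,c_\alpha(E)<\varepsilon$. The measure
\[\tilde\theta:=(1-\varepsilon)^{-1}\theta+b\gamma_E+\theta_\infty\in\E^+(A_2)\]
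has mass less than $1$, and $\ka\tilde\theta\ge\ka\mu$ n.e.\ on $A_2$. Hence $\mu-\tilde\theta$ violates \eqref{PM}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec-proof}
The last assertion of the theorem follows from $c^\sigma_\alpha(A_1;D)\le c_\alpha(A_1;D)$ and from Lemma~\ref{dual} with $u=0$.

\emph{Sufficiency.} By Lemma~\ref{dual} there is a separating function. Let $\mathcal H:=\K_1$ if (b) holds, and $\mathcal H:=\K_{\le1}$ otherwise. A sequence $\{\nu_j\}$ minimizing $\dot G_f$ over $\mathcal H$ is bounded in norm. Passing to a subsequence, we may assume that $\nu_j^\pm$ converge vaguely on $\R^n$ to positive measures $\lambda^\pm$ of mass at most $1$, and that $k*\nu_j$ converges weakly in $L^2$.

By Lemma~\ref{tight}, $\lambda^+(D)=1$. Hence $\lambda^+$ is carried by $D\cap\overline{A_1}=A_1$. The measure $\lambda^-$ is carried by $A_2$, and in case (b) it has mass $1$, again by Lemma~\ref{tight}. Put $\lambda:=\lambda^+-\lambda^-$. For $\varphi\in C_0^\infty$ the function $k*\varphi$ is continuous and vanishes at infinity, so
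\[\int\varphi\,(k*\nu_j)\,dm=\int k*\varphi\,d\nu_j\to\int k*\varphi\,d\lambda=\int\varphi\,(k*\lambda)\,dm.\]
Thus the weak limit of $k*\nu_j$ is $k*\lambda$, and $\|\lambda\|<\infty$. The inequality $\lambda^+\le\sigma$ follows from vague convergence if $\sigma$ is a Radon measure, and from Lemma~\ref{pair}(i) if $\sigma=\infty$. So $\lambda\in\mathcal H$. All three terms of $\dot G_f$ are l.s.c.\ under these convergences, and therefore $\lambda$ minimizes $\dot G_f$ over $\mathcal H$.

This settles case (b). If (a) or (c) holds, it remains to show that $\lambda^-(A_2)=1$. Suppose not. For every bounded $\theta\in\E^+(A_2)$ and small $t>0$ we then have $\lambda-t\theta\in\K_{\le1}$, whence
\[0\le\dot G_f(\lambda-t\theta)-\dot G_f(\lambda)=-2t\int(\ka\lambda+f_2)\,d\theta+t^2\|\theta\|^2.\]
It follows that $\ka\lambda\le-f_2\le0$ n.e.\ on $A_2$. This contradicts Lemma~\ref{mass}.

\emph{Necessity.} Note first that if $c_\alpha(A_2)=\infty$, there are probability measures $\theta_j\in\E^+(A_2)$ with $\|\theta_j\|\to0$. Subtracting suitable multiples of them shows that
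\begin{equation}\label{relax}
\K_1\text{ is norm dense in }\K_{\le1}\quad\text{if }c_\alpha(A_2)=\infty.
\end{equation}

Suppose that \eqref{C} fails. If $\inf_{\K_1}\|\nu\|=0$, the problem is unsolvable for $f=0$. Otherwise Lemma~\ref{dual} provides $\mu_j\in\M$ with $\|\mu_j\|\to0$. Since $\M\subset\K_{\le1}$, \eqref{relax} then forces $c_\alpha(A_2)<\infty$. Put $\theta:=\gamma_{A_2}/c_\alpha(A_2)$. Its potential is bounded, and is ${}\ge\|\theta\|^2$ n.e.\ on $A_2$. The field $f=f_1:=1_D\,\ka\theta$ is admissible. For $\nu\in\K_1$, Lemma~\ref{pair} gives
\[\dot G_f(\nu)=\|\nu\|^2+2\langle\ka\theta,\nu\rangle+2\int\ka\theta\,d\nu^-\ge\|\nu+\theta\|^2+\|\theta\|^2>\|\theta\|^2.\]
On the other hand, $\dot G_f(\mu_j-\theta)=\|\mu_j\|^2+\|\theta\|^2\to\|\theta\|^2$. So the infimum is not attained.

Finally, suppose that (a), (b) and (c) all fail. By Lemma~\ref{mass} there is $\nu_0\in\K_{\le1}\setminus\K_1$ with $\ka\nu_0\le0$ n.e.\ on $A_2$. The field $f=f_2:=-\ka\nu_0$ is admissible, and
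\[\dot G_f(\nu)=\|\nu-\nu_0\|^2-\|\nu_0\|^2.\]
By \eqref{relax}, the infimum over $\K_1$ is $-\|\nu_0\|^2$, and it is not attained.\qed

\begin{proof}[Proof of Corollary~{\rm\ref{cor}}]
Theorem~\ref{main} gives (iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. For $f$ as in (ii) and $\nu\in\K_1$, Lemma~\ref{pair}(ii) shows that
\[0<\dot G_f(\nu)\le\|\nu\|^2+2\|f\|_H\|\nu\|.\]
Hence (ii)$\Rightarrow$(iii). Assume (iii). Since $c_\alpha(A_2)=\infty$, Theorem~\ref{dense} and \eqref{relax} show that $\|\cdot\|$ is bounded away from $0$ on $\K_{\le1}\supset\K_1\cup\M$. Lemma~\ref{dual} then gives (iv).
\end{proof}

\section{The critical order $\alpha=3$}

The two hypotheses in \eqref{FZ} have the following common generalization:
\begin{equation}\label{mix}
c_\alpha(B;D)<\infty\text{ \ and \ }\sigma(A_1\setminus B)<\infty\quad\text{for some }B\subset A_1.
\end{equation}

\begin{thm}\label{three}
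For every $\alpha\in(0,n)$, \eqref{C} implies \eqref{mix}. If $\alpha<3$, the two conditions are equivalent, so that \eqref{mix} may replace \eqref{C} in Theorem~{\rm\ref{main}} and Corollary~{\rm\ref{cor}}. For every $\alpha\in[3,n)$ there are a condenser and a constraint such that $D$ is connected, $A_2$ is not $\alpha$-thin at infinity, and \eqref{mix} holds, but Problem~{\rm\ref{P}} with $f=0$ has no solution.
\end{thm}

\begin{proof}
We use Lemma~\ref{dual} both for $(A_1,\sigma)$ and for $(B,\infty)$; for polar $B$ its conditions (i) and (iii) hold trivially. If $u$ is a separating function for $(A_1,\sigma)$, put $B:=A_1\cap\{u\ge1/2\}$. Then $2u$ is a separating function for $(B,\infty)$, and $\sigma(A_1\setminus B)<\infty$. This proves the first assertion.

Let $\alpha<3$, that is, $s<3/2$. For $\varphi\in C_0^\infty$ we then have $\varphi^+\in W^{s,2}$ and $\|\varphi^+\|_H\le C\|\varphi\|_H$. This is classical for $s\le1$, and is the theorem of Bourdaud and Meyer \cite{BM} for $1<s<3/2$; see \cite[Section~1]{MN} for the homogeneous form used here. Given $u\in H$, choose $\varphi_j\in C_0^\infty$ converging to $u$ in $H$ and n.e. By the Banach--Saks theorem, the arithmetic means of a subsequence of $\{\varphi_j^+\}$ converge in $H$. They converge to $u^+$ n.e., so $u^+\in H$.

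Now assume \eqref{mix}, and let $u$ be a separating function for $(B,\infty)$. Then $u^+=0$ n.e.\ on $A_2$ and $\int(1-u^+)^+\,d\sigma\le\sigma(A_1\setminus B)<\infty$. So $u^+$ is a separating function for $(A_1,\sigma)$, and \eqref{C} holds.

The last assertion is proved in Section~\ref{sec-ex}.
\end{proof}

\section{Comments}

\subsection{The case $\alpha\le2$}
Let $n\ge3$ and $\alpha\le2$, and let $D$ be connected. We recall some facts from \cite[Section~3 and Theorem~4.2]{FZ}. For a bounded $\mu\ge0$ on $D$, the balayage $\mu'$ is a bounded positive measure on $A_2$, and $\ka(\mu-\mu')$ equals $g\mu$ n.e.\ on $D$ and $0$ n.e.\ on $A_2$. If the Green energy $E_g(\mu)$ is finite, it equals $\|\mu-\mu'\|^2$. If $A_2$ is not $\alpha$-thin at infinity, then $\mu'$ and $\mu$ have the same mass.

\begin{thm}\label{green}
In this setting $c_\alpha(B;D)=c_g(B)$ for $B\subset D$. Suppose moreover that $A_2$ is not $\alpha$-thin at infinity and that $f_2=0$ n.e.\ on $A_2$. Then a solution to Problem~{\rm\ref{P}} has the form $\mu-\mu'$ with $E_g(\mu)<\infty$.
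\end{thm}

\begin{proof}
Let $\nu$ be a bounded measure of finite weak energy, with $\mu:=\nu^+$ carried by $D$ and $\nu^-$ by $A_2$. By Lemma~\ref{pair}(i) and (P5), there are positive $\mu_j\in\E$ with $\mu_j\uparrow\mu$. Lemma~\ref{pair}(ii), applied to $u_j:=\ka(\mu_j-\mu_j')$, gives
\[E_g(\mu_j)\le\int u_j\,d\nu=\langle u_j,\nu\rangle\le E_g(\mu_j)^{1/2}\|\nu\|.\]
Letting $j\to\infty$, we get $\|\mu-\mu'\|^2=E_g(\mu)\le\|\nu\|^2$, which proves the first assertion.

Under the additional hypotheses let $\nu\in\K_1$. Then $\mu-\mu'\in\K_1$. The measure $\nu-(\mu-\mu')$ is carried by $A_2$, so its pairing with $f_2$ vanishes by Lemma~\ref{pair}. Hence $\dot G_f(\mu-\mu')\le\dot G_f(\nu)$, and the second assertion follows by uniqueness.
\end{proof}

Theorem~\ref{main} therefore contains \cite[Theorem~6.1]{FZ}, and the minimizers found there are minimal in the whole class $\K_1$. The part of that theorem which concerns standard energy and plates at positive distance is also covered, now for all $\alpha$. Indeed, for such plates $\int\ka\nu^+\,d\nu^-<\infty$ on $\K_1$, so that $\K_1\subset\E$, as in \cite[Lemma~4.1]{FZ}.

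\subsection{On the conditions of Theorem~\ref{main}}
Condition \eqref{C} can hold without a constraint for touching plates, whatever the order. Let $D=\{x_1>0\}$ and $A_1=\{0<|x|\le1,\ x_1\ge|x|/2\}$. If $0\le\varphi\in C_0^\infty(D)$ equals $1$ on $A_1\cap\{|x|\ge1/2\}$, then $\sum_{j\ge0}\varphi(2^jx)$ is a separating function, because $\|\varphi(2^j\,\cdot)\|_H=2^{-j(n-\alpha)/2}\|\varphi\|_H$.

For $\alpha\le2$ and connected $D$, (c) implies (a). Indeed, if $A_2$ is $\alpha$-thin at infinity, balayage strictly decreases the mass of every $\mu\in\M$ (see \cite[Theorem~8.7]{Zbal} and \cite[Section~1]{Z25}), so $\mu-\mu'$ violates \eqref{PM}. For $\alpha>2$ the situation is different.

\begin{exmp}\label{ex-c}
Let $2<\alpha<n$. Let $\omega$ be the uniform measure on the unit sphere $S$, normalized by $\ka\omega=1$ on $S$. Its potential is radial, continuous and superharmonic on $\R^n$, and has strictly negative Laplacian off $S$. It is therefore strictly decreasing in $|x|$. Put $A_1:=\{|x|\le1/2\}$. Remove from $S$ an open cap $V$ so small that $\gamma:=\omega|_{S\setminus V}$ still satisfies $\ka\gamma\ge1$ on $A_1$. Let $A_2$ be the union of $S\setminus V$ and the closed unit balls centered at $(4^j,0,\dots,0)$, $j\ge1$.

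Then $D$ is connected, $\gamma\in\Gamma$, and (c) holds. Condition \eqref{C} holds because $A_1$ is compact in $D$. The numbers $c_\alpha(A_2^j)$ are bounded, so (a) fails. The uniform probability measure on the first $N$ balls has energy $O(1/N)$, so (b) fails too. Nevertheless, Problem~\ref{P} is solvable for every admissible field.
\end{exmp}

\begin{rem}
When the conditions of Theorem~\ref{main} fail, Problem~\ref{P} may still be solvable for particular fields. Apart from Corollary~\ref{cor}, we make no attempt to describe those fields.
\end{rem}

\subsection{Deny--Schwartz energy}
A tempered distribution has finite \emph{Deny--Schwartz energy} if its Fourier transform is a function in $L^2(|\xi|^{-\alpha}\,d\xi)$. The next theorem shows that no further measures would become admissible if this energy were used. Its growth hypothesis says only that $k*|\mu|\not\equiv\infty$, and it follows from the standing convention $\ka|\mu|\not\equiv\infty$ of \cite{FZ19,FZ}.

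\begin{thm}\label{DS}
Let $\mu$ be a signed Radon measure with $\int(1+|y|)^{s-n}\,d|\mu|(y)<\infty$. If $\mu$ has finite Deny--Schwartz energy, then it has finite weak energy.
\end{thm}

\begin{proof}
By \eqref{fourier}, $|\int w\,d\mu|\le C\|w\|_H$ for all $w\in C_0^\infty$. Given $\varphi\in C_0^\infty$, put $w_l:=(k_l-k_{-l})*\varphi\in C_0^\infty$, with $k_j$ as in the proof of Lemma~\ref{trunc}. By \eqref{psi},
\[|\xi|^s|\hat w_l(\xi)|\le C|\hat\varphi(\xi)|\sum_{j\in\mathbb Z}|2^{-j}\xi|^s|\hat\psi(2^{-j}\xi)|\le C|\hat\varphi(\xi)|,\]
so $\|w_l\|_H\le C\|\varphi\|_2$. As $l\to\infty$, $w_l\to k*\varphi$ pointwise, and $|w_l|\le Ck*|\varphi|\in L^1(|\mu|)$. Therefore
\[\Bigl|\int\varphi\,(k*\mu)\,dm\Bigr|=\Bigl|\int k*\varphi\,d\mu\Bigr|\le C\|\varphi\|_2,\]
with $C$ independent of $\varphi$. Hence $k*\mu\in L^2$.
\end{proof}

\section{An example of unsolvability for $\alpha\ge3$}\label{sec-ex}

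We complete the proof of Theorem~\ref{three}. Let $3\le\alpha<n$. The idea is that a positive charge close to a negatively charged disc forms a double layer, whose moment can be cancelled by a very small positive charge on the other side of the disc.

Write $x=(x_1,x')$ and $\Delta_a:=\{x_1=a,\ |x'|\le1\}$. Fix a smooth probability density $\varrho(x')$ supported in $\{|x'|\le1\}$, and let $\omega_a$ be the measure $\varrho(x')\,dx'$ on $\Delta_a$. The Fourier formula $\|\omega_a\|^2=C\int|\hat\varrho(\xi')|^2|\xi|^{-\alpha}\,d\xi$ shows that $\omega_a\in\E$, since $1<\alpha<n$.

\begin{lem}\label{block}
Let $p\in(0,1)$ and $\varepsilon>0$. There are $r>0$ and $u\in C_0^\infty$ such that $u=0$ on $\Delta_0$, $u=1$ on $\Delta_{pr}$, and $\|u\|_H\|\nu_r\|<\varepsilon$, where
\[\nu_r:=(1-p)\,\omega_{pr}+p\,\omega_{-(1-p)r}-\omega_0.\]
\end{lem}

\begin{proof}
The total mass of $\nu_r$ and its first moment in $x_1$ both vanish. Hence $|\hat\nu_r(\xi)|\le C\min(1,r^2\xi_1^2)|\hat\varrho(\xi')|$. Integrating separately over $\{|\xi_1|\le1\}$ and $\{|\xi_1|>1\}$, we get
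\[\|\nu_r\|^2\le Cr^4+C\int_1^\infty\min(1,r^4t^4)\,t^{-\alpha}\,dt.\]
For $\alpha=3$ and $r<1$ the integral is at most $r^2$. For $\alpha>3$ it is $o(r^2)$ as $r\to0$, by dominated convergence, because $r^{-2}\min(1,r^4t^4)\le t^2$. Thus
\[L:=\limsup_{r\to0}\|\nu_r\|/r\]
is finite for $\alpha=3$ and zero for $\alpha>3$.

Fix $\eta\in C_0^\infty(\R^{n-1})$ equal to $1$ for $|x'|\le1$. Let $\varphi\in C_0^\infty(\R)$ be odd with $\varphi'(0)=1$, and put $v(x):=\varphi(x_1)\eta(x')$. For small $r$, the function $u_r:=v/\varphi(pr)$ has the required values on the two discs, and
\[\limsup_{r\to0}\|u_r\|_H\|\nu_r\|\le L\|v\|_H/p.\]
This settles the case $\alpha>3$. If $\alpha=3$, then $\|v\|_H\le C\|\varphi\|_{W^{3/2,2}(\R)}$ by \eqref{fourier}. The functional $\varphi\mapsto\varphi'(0)$ is unbounded in the latter norm, since $\int_\R t^2(1+t^2)^{-3/2}\,dt=\infty$. Passing to the odd part preserves $\varphi'(0)$ and does not increase the norm. So $\varphi$ can be chosen to make $\|v\|_H$ arbitrarily small.
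\end{proof}

\begin{exmp}
For $j\ge1$ apply Lemma~\ref{block} with $p=2^{-j}$ and $\varepsilon=4^{-j}$. A dilation of the whole configuration by the factor $R$ multiplies $\|u\|_H$ by $R^{(n-\alpha)/2}$ and divides $\|\nu_r\|$ by the same number. After a dilation and a translation we therefore obtain parallel discs $B_j$, $B_j'$, $E_j$ (the images of $\Delta_{pr}$, $\Delta_{-(1-p)r}$, $\Delta_0$), a function $u_j\in C_0^\infty$, and a measure $\nu_j\in\E$ with the following properties:
\begin{itemize}
\item $u_j=1$ on $B_j$, $u_j=0$ on $E_j$, $\|u_j\|_H\le2^{-j}$, and $\|\nu_j\|\le2^{-j}$;
\item $\nu_j^+$ and $\nu_j^-$ are probability measures on $B_j\cup B_j'$ and on $E_j$, respectively, and $\nu_j^+(B_j')=2^{-j}$;
\item the three discs and the support of $u_j$ lie in a closed ball contained in $\{x_1>2^j\}$, and these balls are pairwise disjoint.
\end{itemize}
Define
\[A_1:=\bigcup_j(B_j\cup B_j'),\qquad A_2:=\{x_1\le0\}\cup\bigcup_jE_j,\qquad\sigma:=\sum_j\nu_j^+.\]
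The plates are closed and disjoint, $D$ is connected, and $\sigma$ is an absolutely continuous Radon measure. As $A_2$ contains a half-space, it is not $\alpha$-thin at infinity.

Put $B:=\bigcup_jB_j$. The function $\sum_ju_j\in H$ equals $1$ on $B$ and $0$ on $A_2$, so $c_\alpha(B;D)<\infty$ by Lemma~\ref{dual}. Moreover, $\sigma(A_1\setminus B)=\sum_j2^{-j}=1$. Thus \eqref{mix} holds. But $\nu_j\in\K_1$ and $\|\nu_j\|\to0$. For $f=0$ the infimum in Problem~\ref{P} is therefore $0$, and it is not attained.
\end{exmp}

\end{document}
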